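\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\RP{\mathbb{RP}}
\newcommand\CP{\mathbb{CP}}
\newcommand\g{\mathfrak g}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\n{\mathfrak n}
\newcommand\m{\mathfrak m}
\newcommand\s{\mathfrak s}
\newcommand\z{\mathfrak z}
\newcommand\af{\mathfrak a}
\newcommand\cf{\mathfrak c}
\newcommand\uf{\mathfrak u}
\newcommand\tf{\mathfrak t}
\newcommand\sla{\mathfrak{sl}}
\newcommand\so{\mathfrak{so}}
\newcommand\Cc{\mathcal C}
\newcommand\F{\mathcal F}
\newcommand\Hop{\mathcal H}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\DeclareMathOperator{\ad}{ad}
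\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title[Poisson brackets on flat parabolic manifolds]
{BiHamiltonian structures and natural frames on all flat parabolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mar\'\i~Beffa and Eastwood proved that the geometric Poisson bracket of the Grassmannian of planes in $\R^4$ belongs to a biHamiltonian pencil, and that in a natural frame it restricts to a pair of KdV structures. We extend both results to every real flat parabolic manifold $G/P$. The geometric bracket on the full space of differential invariants of generic curves always has a compatible local companion, with an infinite hierarchy of commuting invariant curve evolutions. Every $G/P$ also has natural frames, and a level set on which the bracket restricts to a direct sum of KdV and generalized KdV structures. When $P$ is conjugate to its opposite, all the summands can be taken to be ordinary KdV structures.
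\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a real semisimple group. The Lie--Poisson bracket on loops in its Lie algebra reduces to the space of differential invariants of parametrized curves in any homogeneous manifold $G/H$, and every Hamiltonian evolution of the reduced, or geometric, bracket is induced by an invariant evolution of curves (\cite{M1}). To obtain integrable evolutions one needs a second, compatible bracket. The usual candidate is the bracket frozen at a constant element of the algebra, but it does not reduce in general.

In \cite{ME} Mar\'\i~Beffa and Eastwood studied $\Gr_2(\R^4)$, which is also the conformal sphere of signature $(2,2)$. They obtained two main results. On the full space of invariants both brackets reduce, and they form the noncommutative KdV pencil. In a non-local {\it natural} frame both brackets restrict to a level set, where they give a decoupled or a complexly coupled pair of KdV equations. The authors asked whether natural frames can be defined on any flat parabolic manifold. They also recalled the conjecture that invariants of Schwarzian type should always lead to geometric realizations of equations of KdV type.

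Level sets of this kind are known for conformal spheres (\cite{M2}), Lagrangian Grassmannians (\cite{M4}) and the pure spinors of $\mathrm O(2m,2m)$ (\cite{M3}). All these manifolds come from Jordan algebras. The corresponding pencils were constructed for every simple Jordan algebra by De Sole, Kac and Valeri (\cite{DKV}), who also treated contact gradings. Later it was shown in \cite{DJKV} that all classical affine $W$-algebras are integrable, with seven possible exceptions. A $W$-algebra, however, describes framed curves of a prescribed nilpotent type. Its hierarchy passes to generic curves in $G/P$ only if one can identify their type and if the hierarchy is invariant under the remaining changes of frame. This is a real difficulty. In $\Gr_2(\R^5)$ the remaining group is not reductive (see \cite{DZ}, where frames are built for curves tangent to the canonical distribution), and in $E_8/P_4$ we will meet the type $4A_1$, which is one of the seven exceptions. Integrable curve flows in other geometries can be found in \cite{An} and \cite{TW}.

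In this paper we extend both results of \cite{ME} to all flat parabolic manifolds, with no condition on the real form or on the length of the grading. Theorem \ref{main} states that {\it the geometric bracket of any $G/P$ belongs to a local Poisson pencil with an infinite hierarchy of commuting, linearly independent, invariant evolutions of generic curves}. It holds more generally on $G/H$ whenever $H$ lies in a proper parabolic subgroup. Theorems \ref{natural} and \ref{restrict} state that {\it any $G/P$ has natural frames and a level set on which the brackets restrict to a sum of KdV and generalized KdV structures}. Our results are local, like those of \cite{ME}, and we do not address the completeness of the integrals.

The constant element of the frozen bracket will be replaced by a covariant of the curve, defined in section 2. Section 3 constructs it for each maximal parabolic subgroup. The normalizations used there imitate the Mackey--Duflo reduction of coadjoint orbits (\cite{Du}), and for Grassmannians they follow the Euclidean algorithm that computes the index of a parabolic algebra (see \cite{Pa}). Section 4 obtains the pencil as a Lie derivative, a known device (\cite{Do}, \cite{Se}), and the hierarchy by the methods of Drinfeld--Sokolov and Magri (\cite{DS}, \cite{Ma}). Sections 5 and 6 treat natural frames and level sets, and do not depend on sections 3 and 4.

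\section{Curves in flat parabolic manifolds}
\subsection{Description of the invariants}
Since our statements are local we take $G$ to be adjoint and algebraic. Let $\langle\,,\rangle$ be the Killing form of $\g$, let $P\ne G$ be parabolic, and let $\n=\p^\perp$ be the nilradical of $\p$. We write $o$ for the base point of $G/P$ and $\partial=d/dx$.

A lift $\rho(x)\in G$ of a curve $u(x)\in G/P$ has Maurer--Cartan matrix $K=\rho^{-1}\rho_x$. Replacing $\rho$ by $\rho g$ changes $K$ by the gauge
\[
K^g=g^{-1}g_x+\Ad(g^{-1})K ,
\]
whose infinitesimal form is $\delta K=DX$, with $D=\partial+\ad K$. A {\it local function} is an analytic function of $K$ and finitely many of its derivatives, defined on an open set of jets. {\it Generic} means outside a proper algebraic subset of a jet space. Differential invariants are the local functions annihilated by the infinitesimal gauges with values in $\p$. If $\g$ acts effectively, a generic curve has a local moving frame (\cite{FO}, \cite{AO}). That is, there is a $P$-valued local function $g$ such that $K^g$ consists of differential invariants.

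A functional $\Hop=\int\chi\,dx$ is a local function modulo total derivatives, and $\nabla\Hop\in\g$ is its variational derivative. Notice that $\int1\,dx\neq0$. If $\chi$ is a differential invariant we call $\Hop$ invariant; in that case $D\nabla\Hop\in\n$. The geometric Poisson bracket of \cite{M1} is the restriction to invariant functionals of
\begin{equation}\label{first}
\{\F,\Hop\}=\int\langle\nabla\F,D\nabla\Hop\rangle\,dx .
\end{equation}
The Hamiltonian evolution $K_t=D\nabla\Hop$ is induced by $\rho_t=\rho\nabla\Hop$, and hence by the invariant evolution of curves
\begin{equation}\label{flow}
u_t=\rho\cdot(\nabla\Hop\bmod\p).
\end{equation}
The same description applies to any $G/H$. The bracket frozen at $L_0\in\g$ is
\begin{equation}\label{frozen}
\int\langle\nabla\F,[L_0,\nabla\Hop]\rangle\,dx .
\end{equation}

\subsection{Spectral covariants}
Consider a grading $\bigoplus_{j\in\frac12\mathbb Z}\g_j$ of $\g_\C$ whose top degree $d$ is a positive integer. We call $f\in\g_{-1}$, $L_0\in\g_d$ a {\it cyclic pair} if $f+L_0$ is semisimple and non-zero.

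\begin{definition}
Let $E$ be a $\g$-valued local function, and let the differential operator $T$ be its linearization, $TY=\frac d{d\epsilon}\big|_{0}E(K+\epsilon Y)$, with formal adjoint $T^\ast$. We say that $E$ is a {\it spectral covariant} for $P$ if the following hold.
\begin{enumerate}
\item[(S1)] $TDX=[E,X]$ whenever $X(x)\in\p$.
\item[(S2)] $T\circ\ad E=0$ and $TDT^\ast=0$.
\item[(S3)] If $X(x)\in\p$ and $DX\in\n$, then $\langle X,E\rangle=0$.
\item[(S4)] There are a cyclic pair and a $G_\C$-valued local function $\gamma$ such that $K^\gamma\in f+\g_{>-1}$ and $E=\Ad(\gamma)L_0$.
\end{enumerate}
\end{definition}
Condition (S1) is the infinitesimal form of the covariance $E(K^g)=\Ad(g^{-1})E(K)$. All four conditions are preserved when $E$ is multiplied by a non-zero constant.

\section{The local geometry of generic curves}
The purpose of this section is to prove the following theorem.

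\begin{theorem}\label{exists}
Every maximal parabolic subgroup of a real simple group has a spectral covariant, defined near any generic jet.
\end{theorem}

Until section \ref{real} we work over $\C$, with $\g$ simple. Simple roots $\alpha_i$ are numbered as in Bourbaki and $\theta$ is the highest root. We write $P_I$ for the parabolic subgroup with crossed nodes $I$, $\n_I$ for its nilradical and $\z_I$ for the center of $\n_I$. The complexification of a maximal parabolic subgroup of a real form has either one crossed node, or two that are exchanged by an involution of the diagram. These are the cases we need to treat.

\subsection{Normalization equations}
A {\it reduction} is a pair $(\Cc,Q)$, where $\Cc=K_0+\cf^\perp$ is an affine subspace of $\g$ preserved by the gauges with values in $Q\subset P$. We require it to be obtained from $(\g,P)$ by finitely many steps of the following kind.

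Choose a $Q$-stable subspace $\af\supset\cf$ orthogonal to $\q$. The linear form $y=\langle K,\cdot\rangle|_\af$ ranges over an affine space $Y$, on which $Q$-valued gauges act pointwise, with no derivative term. Choose an equivariant rational map $Y\dashrightarrow Q/Q'$ whose fiber over the base point is open in an affine subspace $Y'$. Impose the equation $y\in Y'$ and replace $Q$ by $Q'$.

Each step is achieved by a local gauge, unique up to $Q'$. Hence a generic $K$ is taken into $\Cc$ by a local $P$-valued gauge, unique up to $Q$, and generic $\Cc$-valued functions arise in this way. Infinitesimally, if $K$ is generic in $\Cc$, $X(x)\in\p$ and $DX\perp\cf$, then $X(x)\in\q$. A $Q$-covariant local function on $\Cc$ therefore extends to a $P$-covariant one.

We say that $\Cc$ is {\it first class} if $\langle\cf,\cf\rangle=\langle\Cc,[\cf,\cf]\rangle=0$, that is, if $DX\perp\cf$ whenever $X(x)\in\cf$. This is automatic when $\cf\subset\q$.

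\begin{proposition}\label{criterion}
Let $(\Cc,Q)$ be a reduction, and let $E'$ be a local function defined for all $K$ near a generic $\Cc$-valued one. Assume that for $\Cc$-valued $K$:
\begin{enumerate}
\item[(a)] $E'$ is covariant under $\q+\cf$, and $[E',\cf]=0$;
\item[(b)] $E'$ satisfies {\rm(S4)}, and $E'(K+\Ad(\gamma)X)=E'(K)$ whenever $X(x)\in\g_{>-1}$;
\item[(c)] either $\cf\subset\q$ and $E'\perp\q$, or $\Cc$ is first class and $E'\in\n$.
\end{enumerate}
Then the $P$-covariant extension $E$ of $E'|_\Cc$ is a spectral covariant.
\end{proposition}
\begin{proof}
Conditions (S1) and (S4) are clear. By covariance it is enough to check the others at $\Cc$-valued $K$. There $T$ agrees with the linearization $T'$ of $E'$ on $\cf^\perp$-valued functions. Thus $T=T'+c^\ast$, where $c$ is a differential operator with values in $\cf$.

By (b), $T'$ annihilates functions with values in $\Ad(\gamma)\g_{>-1}$, and so $T'^\ast$ takes values in $\Ad(\gamma)\g_{\ge1}$. Since $[E,\g]\subset\cf^\perp\cap\Ad(\gamma)\g_{\ge0}$, we get $T\circ\ad E=0$. Next,
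\[
TDT^\ast=T'DT'^\ast+T'Dc+c^\ast DT'^\ast+c^\ast Dc .
\]
The first term vanishes because $D$ takes sections of $\Ad(\gamma)\g_{\ge1}$ to sections of $\Ad(\gamma)\g_{\ge0}$. The second is $\ad E\circ c=0$ by (a), and the third is minus its adjoint. The fourth vanishes because $\Cc$ is first class. This proves (S2).

Condition (S3) is obvious if $E'\in\n$. If $\cf\subset\q$, then $DX\in\n\subset\cf^\perp$ forces $X\in\q$, and so $\langle X,E\rangle=0$.
\end{proof}

\subsection{Grassmannian curves}
Let $P$ be the stabilizer of $V_p\subset V=\C^n$, and let $r=\gcd(p,n)$. Scalar matrices will play no role, so we compute in $\End V$.

{\it The Euclidean algorithm}. We construct a sequence of reductions of the following form. The algebra $\q$ is associative, its radical $\uf$ contains $\n$, the space $\cf\subset\uf$ is $Q$-stable, and
\[
\q/\uf=\End A\oplus\End B,\qquad \uf/\cf\cong\Hom(B,A).
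\]
Initially $A=V_p$, $B=V/V_p$, $\uf=\n$ and $\cf=0$.

Take $\af=\uf$. The scalars of $\GL(A)$ act on $\uf/\cf$ with weight one, so $[\uf,\uf]\subset\cf$. Since $y|_\cf$ is fixed by $Q$, the form $y([\cdot,\cdot])$ descends to an invariant bilinear form on $\uf/\cf$, which vanishes for the same reason. Thus $1+\uf$ acts trivially on $Y$. The reductive group $\GL(A)\times\GL(B)$ has a fixed point in $Y$, which identifies $Y$ with $\Hom(A,B)$. We normalize $y$ to be a fixed map of maximal rank, so that the new $\cf$ is the old $\uf$.

If $\dim A<\dim B$, the stabilizer of $y$ gives a reduction of the same form for the pair $(A,B/yA)$. If $\dim A>\dim B$ it gives one for $(\ker y,B)$. The last step has $\dim A=\dim B=r$, and leaves $\cf=\uf$ and $\q/\uf=\End\C^r$. All the choices can be made for $(p/r,n/r)$ and then tensored with $\C^r$. Hence at the end
\begin{equation}\label{blocks}
V=V_0\otimes\C^r,\qquad \cf=\uf_0\otimes\End\C^r,\qquad \Cc=K_0\otimes1+\uf_0^\perp\otimes\End\C^r .
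\end{equation}

The subspace of $V$ annihilated by $\uf$ is an irreducible $\q$-module at every stage. Indeed it is $V_p$ at the start, and the part of $A$ or $B$ annihilated by the next radical is again irreducible. The same holds in $V^\ast$. At the end these two spaces are spanned by the columns of an $n\times r$ matrix $v=v_0\otimes1$ and the rows of an $r\times n$ matrix $\eta=\eta_0\otimes1$. The columns lie in $V_p$ and the rows vanish on $V_p$.

{\it The covariant}. Write $\mathcal D=\partial+K$ for the connection on $V$, and use the same letter for its dual. Put $b_j=\eta\,\mathcal D^jv$, so that $b_0=0$.

Not all the $b_j$ vanish on $\Cc$. To see this it is enough to take $r=1$ and $K$ constant. Our normalizations attach to a generic matrix $K$ a line, corresponding to $\C v$, which depends rationally on $K$. The characteristic polynomial of the generic matrix is irreducible over the field of rational functions. Hence this line is cyclic for $K$, and some $\eta K^jv$ is non-zero.

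Let $b_m$ be the first one that does not vanish identically on $\Cc$. By (\ref{blocks}) it is a noncommutative polynomial in independent $r\times r$ matrices, namely the free blocks of $K$ and their derivatives. By Amitsur's theorem on generic matrices, such a polynomial is either identically zero or generically invertible (see \cite[\S3.2]{Ro}). We can therefore define
\[
E'=v\,b_m^{-1}\eta .
\]
On $\Cc$ the $b_j$ with $j<m$ vanish, so $b_m$ transforms without derivative terms and $E'$ is $Q$-covariant. We have $\uf E'=E'\uf=0$, and $E'\in\n\subset\q^\perp$. This gives (a) and (c).

For (b), notice that $(\mathcal D^t\eta)(\mathcal D^sv)$ is $0$ if $s+t<m$ and is $\pm b_m$ if $s+t=m$. Hence the columns of $v,\mathcal Dv,\dots,\mathcal D^mv$, together with a basis of the common kernel $W$ of $\eta,\dots,\mathcal D^m\eta$, form a local frame $\gamma$. Give $\mathcal D^sv$ the weight $\frac m2-s$ and $W$ the weight $0$. This grades $\g$, with $d=m$.

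Let $f$ be the shift $\mathcal D^sv\mapsto\mathcal D^{s+1}v$, $s<m$, and let $L_0$ send $\mathcal D^mv$ to $v$, both being zero on the other basis vectors. Then $f+L_0$ is a cyclic permutation of blocks extended by zero, so it is semisimple. Since $\mathcal DW\subset W+\operatorname{im}v$, we have $K^\gamma\in f+\g_{\ge0}$, and clearly $E'=\Ad(\gamma)L_0$. Finally, $b_m$ lowers the weight by $m$ in $m$ steps, so it is not changed by terms of degree greater than $-1$. Thus Proposition \ref{criterion} applies.

\subsection{Four models}
Grade $\g$ by $\frac12\ad h$, where $(e,h,f)$ is an $\sla_2$-triple. The orbit $G_0f$ is open in $\g_{-1}$, and consists of the elements that form a triple with $h$. For this fact, and for the weighted diagrams used below, see \cite{CM}. A {\it model} is a cyclic pair $(f,L_0)$ for this grading such that the stabilizer of $f$ in $G_0$ preserves $\C L_0$. The stabilizer then multiplies $L_0$ by roots of unity only, because some invariant polynomial evaluated at $f+tL_0$ is a non-constant monomial in $t$. We need four models.

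\begin{enumerate}
\item[(M1)] Any triple with $d=1$, and $L_0=e$.
\item[(M2)] $\g$ is exceptional and $h=2\theta^\vee$, so that $\g_2=\C L_0$ is the root space of $\theta$. For any long roots with $\beta+\beta'=\theta$ we may take $f=e_{-\beta}+e_{-\beta'}$, which is principal in a subalgebra $\sla_3$.
\item[(M3)] $\g=\so_n$, $f$ is principal in $\so_5$, and $\g_3=\C L_0$.
\item[(M4)] $\g=E_6$ and $f$ has type $2A_2$, so that $G_{\ge0}=P_{1,6}$. Then $\g_{-1}$ is the sum of two of the eight-dimensional representations of $\mathrm{Spin}_8$, and $\g_2$ is the third. The open orbit consists of pairs of non-null vectors, with connected stabilizer $G_2$. We let $L_0$ span the line in $\g_2$ fixed by $G_2$. Here $f$ is principal in the centralizer $\sla_3$ of $G_2$.
\end{enumerate}
In each case $f+L_0$ is the sum of a principal nilpotent and a highest root vector of a simple subalgebra, and so it is semisimple.

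A reduction {\it fits} a model if $Q\subset G_{\ge0}$, $\Cc\subset\g_{\ge-1}$, and the component $K_{-1}$ of some $K\in\Cc$ lies in the open orbit. In that case we write $K_{-1}=\Ad(\gamma)f$ with $\gamma\in G_0$, and put $E'=\Ad(\gamma)L_0$. This is an algebraic function of $K_{-1}$, determined up to a root of unity. On $\g_{\ge-1}$ it is $G_{\ge0}$-covariant, it is orthogonal to $\q$, and it satisfies (b).

Thus Proposition \ref{criterion} applies as soon as $\cf\subset\q$ and $[E',\cf]=0$. In every case below except the last, $\cf$ and $E'$ lie in a common abelian subalgebra of $\q$, and so both conditions hold.

\subsection{Manifolds that need no normalization}
If $P=G_{\ge0}$ for a model (M1), then $(\g,P)$ already fits it. In the classical algebras, the Jordan types $(2^p,1,\dots,1)$ and the orthogonal type $(3,1,\dots,1)$ give the flags $V_p\subset V_{n-p}\subset\C^n$, all symplectic Grassmannians, and the orthogonal Grassmannians of isotropic $p$-planes with $p$ even or $p=1$. In the exceptional algebras we obtain
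\[
G_2/P_2,\quad F_4/P_1,\ F_4/P_4,\quad E_6/P_2,\ E_6/P_{1,6},
\]
\[
E_7/P_1,\ E_7/P_6,\ E_7/P_7,\quad E_8/P_1,\ E_8/P_8 .
\]

\subsection{Isotropic subspaces of odd dimension}
Let $\g=\so_n=\wedge^2V$, and let $P$ stabilize an isotropic $V_p$, with $p\ge3$ odd. On $\af=\wedge^2V_p$ a generic $y$ is a skew form with a one-dimensional kernel $V_1$. Fixing this line gives $\cf=V_1\wedge V_p$, and $Q$ stabilizes $V_1\subset V_p$. The restriction of $K$ to $V_1\wedge V_1^\perp$ is now an arbitrary vector of $V_p^\perp/V_1$.

If $n>2p$ this vector is generically non-null. The reduction then fits (M1), with $\g_1=V_1\wedge V_1^\perp$.

If $n=2p$ the vector spans a line $V_2/V_1\subset V_p/V_1$. We fix it, using $\af=V_1\wedge V_1^\perp$, and obtain $\cf=V_1\wedge V_2^\perp$. For the model (M3) with $G_{\ge0}$ the stabilizer of $V_1\subset V_2$, this space is $\g_{\ge2}$. Hence $\Cc=\g_{\ge-1}$ and the reduction fits. This finishes the classical algebras.

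\subsection{The remaining exceptional manifolds}
In each remaining case the center of $\n$ is the standard representation of a factor $\SL_{k+1}$ of the Levi subgroup, with roots
\[
\theta,\quad\theta-\alpha_{i_1},\quad\dots,\quad\theta-\alpha_{i_1}-\dots-\alpha_{i_k},
\]
except for $E_6/P_6\cong E_6/P_1$. The sequences $(i_1,\dots,i_k)$ are the following, where we omit $E_6/P_5\cong E_6/P_3$.
\[
\begin{array}{ll|ll|ll}
G_2/P_1&(2)&F_4/P_3&(1,2)&E_7/P_2&(1,3,4,5,6,7)\\
F_4/P_2&(1)&E_6/P_{3,5}&(2,4)&E_7/P_5&(1,3,4,2)\\
E_6/P_4&(2)&E_7/P_4&(1,3)&E_8/P_2&(8,7,6,5,4,3,1)\\
E_7/P_3&(1)&E_8/P_6&(8,7)&E_8/P_3&(8,7,6,5,4,2)\\
E_8/P_7&(8)&E_6/P_3&(2,4,5,6)&E_8/P_4&(8,7,6,5)\\
&&&&E_8/P_5&(8,7,6)
\end{array}
\]
For these manifolds the first normalization takes $\af$ to be the center and fixes the kernel of $y$. After it $Q=P\cap P_{i_k}$, and $\cf$ is spanned by the first $k$ root spaces of the chain.

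We will use two standard facts. A parabolic subgroup has finitely many orbits on a flag manifold. The pure half-spinors of $\mathrm{Spin}_{10}$ form a cone of dimension $11$; any other half-spinor determines a null line in $\C^{10}$, and those that determine a given line are the non-null vectors of the eight-dimensional subspace preserved by its stabilizer (\cite{Ig}).

{\it The case $k=1$}. Here $Q=G_{\ge0}$ and $\Cc=\g_{\ge-1}$ for (M2).

{\it The case $k=2$}. Let $\g=\bigoplus_{|j|\le3}\g(j)$ be the grading defined by $P_{i_2}$, so that $\cf=\g(3)$. The space $\g(2)$ is the Jordan algebra of rank three and dimension $6$, $9$, $15$ or $27$. It contains strongly orthogonal long roots $\beta_1,\beta_2,\beta_3$, with triples $(e_i,h_i,f_i)$, such that $\beta_1$ is its highest weight, $h_1+h_2+h_3$ acts on $\g(j)$ by $j$, and the Borel orbit of $f_1+f_2+f_3$ is open in $\g(2)^\ast$. Take the abelian ideal $\af=\g(2)+\g(3)$ and normalize $y$ to be $f_1+f_2+f_3$. Then $\cf=\af$ and $Q=R\ltimes\exp\n_{i_2}$, with $R$ in the Levi subgroup of $P_{i_2}$.

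The group $R$ fixes $\sum f_i$, and hence $\sum e_i$. It preserves $\C e_1$, and so it fixes $e_1$, since $\langle e_1,\sum f_i\rangle\ne0$. Therefore it fixes $e_2+e_3$ and $h_2+h_3$. The triple $(e_2+e_3,h_2+h_3,f_2+f_3)$ is a model (M1), because $|\delta(h_i)|\le1$ for every root $\delta\ne\pm\beta_i$. If $\delta$ belongs to $\g(j)$, then $\delta(h_2+h_3)=j-\delta(h_1)$. It follows that $\g_1\subset\n_{i_2}\subset\g_{\ge0}$, and the reduction fits.

A gauge in $\exp\g(1)$ removes the $\g(-1)$ component of $K$. After it $K_{-1}=f_2+f_3$ and $E'=e_2+e_3$. By covariance $E'$ always lies in $\af$, as required.

{\it $E_6/P_6$ and $E_6/P_3$}. Take $\af=\n_6$, which is a half-spin representation. The space $Y$ has dimension $16$ in the first case and $12$ in the second, so a generic $y$ is not pure. The null lines of generic $y$ form a single $Q$-orbit, and we fix one of them. After conjugating by $P_6$ we have $Q\subset P_{1,6}$ and $\g_2\subset\cf\subset\n_6$ for (M4). One component of $K_{-1}$ is $y$, which is non-null, and the other is unconstrained. The reduction fits (M4).

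{\it $E_7/P_2$ and $E_7/P_5$}. In the first case $Q=P_{2,7}$ and $\cf=\z_2\cap\n_7$ with its lowest root space removed. In the second we fix the kernel of $y$ on $\af=\z_2$, where $\af/\cf$ is the standard representation of the $\SL_3$ with nodes $6,7$. This gives the same six-dimensional $\cf$, with $Q=P_{2,5,7}$. The roots $1122111$, $1112211$, $0112221$ of $\n_7$ do not occur in $\cf$. They are orthogonal, and their coroots add up to the element $h$ of the model (M1) for $P_7$. Hence both reductions fit that model.

{\it $E_8/P_2$, $E_8/P_3$ and $E_8/P_5$}. The space $\z_1$ is the vector representation of $\mathrm{Spin}_{14}$. In each case we first reach a reduction where $Q\subset P_1$ and $\cf$ is the orthogonal complement, for the quadratic form of $\z_1$, of an isotropic subspace $A\subset\z_1$.

For $P_2$ this is already so, with $A=\cf$ of dimension $7$. For $P_3$ we fix the kernel of $y$ on $\af=\z_2$, where $\af/\cf$ is the standard representation of the $\SL_2$ with node $1$. This gives the same $\cf$, with $Q=P_{1,2,3}$. For $P_5$ we have $\cf=\z_6$, and we let $\af$ be spanned by the roots with $\alpha_6$-coefficient at least $3$. Then $\af/\cf$ is a half-spin representation of $\mathrm{Spin}_{10}$, and we fix the null line of $y$. After conjugating by $\mathrm{Spin}_{10}$ we have $Q\subset P_{1,6}$, and $\cf=\af\cap\z_1$ is the eleven-dimensional complement of $A=\z_6$.

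Now take $\af=\z_1$. Then $y$ is a vector of $A$, and $Q$ has an open orbit on the lines of $A$. Fixing the line $l$ of $y$ makes $\cf$ the complement of $l$ in $\z_1$. Conjugating by $P_1$, we may assume that $l$ is the root space of $\theta$. Since $\n_1$ is generated in degree one, $\theta=\beta+\beta'$ for two roots with $\alpha_1$-coefficient $1$. Then $e_{-\beta}+e_{-\beta'}\in\Cc$, and the reduction fits (M2).

{\it $E_8/P_4$}. Here $Q=P_{4,5}$ and $\cf=\z_5$. Let $\af\subset\n$ be spanned by the roots with $\alpha_5$-coefficient at least $4$. Then $\af/\cf=\wedge^2U$, where $U=\langle u_1,\dots,u_5\rangle$ is the standard representation of the $\SL_5$ with nodes $2,4,3,1$, in this order. The group $Q$ is the stabilizer in $P_5$ of a plane $U_2\subset U$. We fix the kernel of $y$, a line not contained in $U_2$. Conjugating all the data, $P$ included, by $\SL_5$, we may assume that this line is $\C u_1$ and that $U_2=\langle u_4,u_5\rangle$. Then $\cf=\z_2\subset\n$, and $Q$ is the stabilizer of $U_2$ in $P_{2,5}$.

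The grading defined by $P_2$ has
\[
\g(0)=\End V,\quad\g(1)=\wedge^3V,\quad\g(2)=\wedge^6V,\quad\g(3)=\z_2=V\otimes\wedge^8V,
\]
where $V$ has a basis $v_1,\dots,v_8$ of weights $\epsilon_i$. The nodes $8,7,6,5,4,3,1$ are the successive differences $\epsilon_i-\epsilon_{i+1}$, and $\alpha_2=\epsilon_6+\epsilon_7+\epsilon_8$. Write $v_{ij\dots}=v_i\wedge v_j\wedge\cdots$. Then $\q=\q(0)+W+\g(2)+\g(3)$, where $\q(0)$ is the stabilizer of the flag
\[
\langle v_1,\dots,v_4\rangle\subset\langle v_1,\dots,v_4,v_7,v_8\rangle
\]
and $W$ is spanned by the $v_{ijk}$ other than $v_{567}$ and $v_{568}$.

Next take $\af=\g(2)+\g(3)$, and normalize $y$ to be the exterior product with
\[
\omega=v_{12}+v_{34}+v_{56}+v_{78}.
\]
The connected stabilizer of $y$ in degree zero is $\mathrm{Sp}_4\times\SL_2\times\SL_2$, so its orbit has dimension $44-16=28$ and is open. The form $y([a,b])$ on $\g(1)$ is a multiple of $a\wedge b\wedge\omega$, which is non-degenerate. The orthogonal complement of $W$ for this form is
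\[
W'=\langle w_7,w_8\rangle,\qquad w_i=(v_{12}+v_{34}-v_{56})\wedge v_i ,
\]
because $w_i\wedge\omega=2v_{1234i}$ for $i=7,8$.

For the last step take $\af=W'+\g(2)+\g(3)$. The unipotent radical of $Q$ acts trivially on $Y\cong W'^\ast$, and the $\SL_2$ of $v_7,v_8$ acts in the standard way. Fixing the kernel of $y|_{W'}$ we get
\[
\cf=\C w_7+\g(2)+\g(3).
\]
The group $Q$ now preserves the root space of $\theta'=\epsilon_7+\sum\epsilon_i$ in $\g(3)$.

Consider (M2) with $\theta'$ in place of $\theta$. The degree of a root is then its $\epsilon_7$-coefficient. The space $\Cc$ contains $\omega+e_{\epsilon_8-\epsilon_7}$, with $\omega$ regarded as an element of $\g(-2)$. Its component of degree $-1$ is a sum of root vectors for the negatives of
\[
\textstyle\sum\epsilon_i-\epsilon_1-\epsilon_2,\quad\sum\epsilon_i-\epsilon_3-\epsilon_4,\quad\sum\epsilon_i-\epsilon_5-\epsilon_6,\quad\epsilon_7-\epsilon_8 .
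\]
These roots are orthogonal and add up to $2\theta'$, so the reduction fits.

This time $\cf\not\subset\q$. However, $\Cc$ is first class, since $\cf\subset\n_2$ and $[\cf,\cf]\subset\g(3)\perp\Cc$. Moreover $E'\in\z_2\subset\n$, and $\cf$ centralizes $E'$, so that $\cf\subset\g_{\ge0}$. Thus (a) and the second alternative in (c) hold.

\subsection{Real forms}\label{real}
\begin{proof}[Proof of Theorem \ref{exists}]
If $\g$ is a complex algebra regarded as a real one, the holomorphic covariant constructed above is already a real spectral covariant. Otherwise $\g_\C$ is simple, and we have a complex spectral covariant $E$. It is an algebraic function of a generic jet, and its branches differ by constant factors.

The conjugation $\sigma$ of $\g_\C$ preserves $\p_\C$. It is therefore the product of the split conjugation, an element of $P_\C$, and a diagram automorphism of order at most two which preserves the crossed nodes. Each factor preserves $E$ up to a constant. For the first this holds because our constructions are defined over $\mathbb Q$, and for the second by covariance. The third can be non-trivial only in three situations. If no normalization was needed, $E$ is determined by the triple through $K_{-1}$. For isotropic subspaces with $n>2p$, the construction is invariant under the full orthogonal group. For $E_6/P_4$ and $E_6/P_{3,5}$, the automorphism fixes $\theta$, $\alpha_2$, $\alpha_4$ and the $\beta_i$.

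Real jets are Zariski dense. Near a generic one we thus have $\sigma E=cE$ for a constant $c$ with $|c|=1$, and a constant multiple of $E$ is real.
\end{proof}

\section{Geometric Hamiltonian structures}
Given a spectral covariant $E$, we define
\begin{equation}\label{second}
\{\F,\Hop\}_0=\int\langle\nabla\F,\Pi\nabla\Hop\rangle\,dx,\qquad\Pi=\ad E-TD-DT^\ast .
\end{equation}
If $E$ depends only on $K$ modulo $\n$, the last two terms do not contribute for invariant functionals, and (\ref{second}) is the frozen bracket (\ref{frozen}) in any frame with $E=L_0$. This is the case for $\Gr_2(\R^4)$, where we recover the noncommutative KdV pencil of \cite{ME}.

\begin{theorem}\label{main}
Let $G$ be real semisimple, and let $H$ be a proper parabolic subgroup or any closed subgroup of one. Near a generic curve in $G/H$ the following hold.
\begin{enumerate}
\item The space of differential invariants has a local Poisson bracket $\{\,,\}_0$ which is compatible with the geometric bracket and not proportional to it.
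\item There are invariant functionals $\Hop_1,\Hop_2,\dots$, in involution for both brackets, such that $\{\,\cdot\,,\Hop_j\}=-\{\,\cdot\,,\Hop_{j+1}\}_0$.
\item The associated invariant evolutions of curves are local and commute. They induce linearly independent evolutions of the invariants, and each has a zero curvature representation with spatial part $K+\lambda E$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose a maximal parabolic subgroup $P\supset H$. It contains all the simple factors of $G$ but one, and Theorem \ref{exists} gives a spectral covariant $E$ in that factor. The Hamiltonians will only involve that factor.

{\it The pencil}. Let $\partial_E$ be the evolutionary vector field $K_t=E$. By (S4), $E$ stays in one nilpotent orbit, so both $E$ and the image of $T$ lie in $[E,\g]$. Then (S2) gives $TE=0$ and $T^2=0$. Linearizing $TE=0$ we obtain $\partial_ET=-T^2=0$.

The Lie derivative of a bivector $\Theta$ along $\partial_E$ is $\mathcal L\Theta=\partial_E\Theta-T\Theta-\Theta T^\ast$. Hence $\mathcal LD=\Pi$, and
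\[
\mathcal L\Pi=-2T\circ\ad E-2\ad E\circ T^\ast+T^2D+2TDT^\ast+DT^{\ast2}=0 .
\]
The Schouten bracket $[D,D]$ vanishes. Applying $\mathcal L$ once gives $[D,\Pi]=0$, and applying it again gives $[\Pi,\Pi]=0$. Thus $D+\lambda\Pi$ is a Poisson pencil. By (S1), the operators $\ad E$, $T$ and $T^\ast$ transform under gauges in $P$ as $D$ does. Therefore (\ref{second}) takes invariant functionals on $G/H$ to invariant functionals. Notice also that, by (S2),
\begin{equation}\label{factor}
D+\lambda\Pi=(1-\lambda T)(D+\lambda\ad E)(1-\lambda T^\ast).
\end{equation}

{\it The Hamiltonians}. Passing first to a local moving frame on $G/P$, we may assume that $K^\gamma$ in (S4) consists of differential invariants. Put $N=d+1$ and grade $\g_\C((\lambda^{-1}))$ by letting $\deg\lambda=-N$. The element $\Lambda=f+\lambda L_0$ is semisimple of degree $-1$, so this algebra is the sum of the kernel and the image of $\ad\Lambda$. Solving degree by degree, as in \cite{DS}, we find a series $U$ of positive degree such that, with $\Gamma=\gamma\exp U$,
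\[
\widetilde K=(K+\lambda E)^\Gamma\in\Lambda+(\ker\ad\Lambda)_{>-1}.
\]
The coefficients of $U$ and $\widetilde K$ are differential polynomials in $K^\gamma$.

The center of $\ker\ad\Lambda$ is graded, and the Killing form is non-degenerate on it. It therefore contains an element $Z$ of degree $1$ with $\langle Z,\Lambda\rangle=1$. Define
\[
\Hop(\lambda)=\int\langle Z,\widetilde K\rangle\,dx=\sum_{j\ge0}\Hop_j\lambda^{-j},\qquad R=\Ad(\Gamma)Z .
\]
The $\Hop_j$ are invariant, $\Hop_0=\int1\,dx$, and $(D+\lambda\ad E)R=0$. For any variation $\delta$ of $K$ or of $\lambda$,
\[
\delta\widetilde K=\Ad(\Gamma^{-1})\,\delta(K+\lambda E)+(\partial+\ad\widetilde K)(\Gamma^{-1}\delta\Gamma),
\]
and so
\begin{equation}\label{variation}
\int\langle Z,\delta\widetilde K\rangle\,dx=\int\langle R,\delta(K+\lambda E)\rangle\,dx .
\end{equation}
Varying $K$ gives $\nabla\Hop(\lambda)=(1+\lambda T^\ast)R$. This is annihilated by (\ref{factor}), since $T^{\ast2}=0$. That is,
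\begin{equation}\label{lenard}
D\nabla\Hop_j=-\Pi\nabla\Hop_{j+1},\qquad j\ge0 .
\end{equation}

Now vary $\lambda$. If $\xi$ is the grading element, then $[\xi,Z]-N\lambda\partial_\lambda Z=Z$, and hence $N\lambda\langle\partial_\lambda Z,\widetilde K\rangle=-\langle Z,\widetilde K\rangle$. Using (\ref{variation}) twice we get
\[
\partial_E\Hop(\lambda)=\int\langle R,E\rangle\,dx=\partial_\lambda\Hop(\lambda)+\frac1{N\lambda}\Hop(\lambda),
\]
which says that
\begin{equation}\label{shift}
\partial_E\Hop_{j+1}=\left(\tfrac1N-j\right)\Hop_j .
\end{equation}
Since $E$ is real, the real parts of the $\Hop_j$ also satisfy (\ref{lenard}) and (\ref{shift}). We use them from now on. By (\ref{lenard}),
\[
\{\Hop_i,\Hop_j\}=-\{\Hop_i,\Hop_{j+1}\}_0=\{\Hop_{i-1},\Hop_{j+1}\}=\dots=\{\Hop_0,\Hop_{i+j}\}=0 ,
\]
which proves (2).

{\it The evolutions}. A local function $X$ with $DX=0$ vanishes. Indeed, comparing the highest derivatives of $K$ shows that $X$ is constant, and then it is central. Put $N_j=\nabla\Hop_j$. The flows $K_{t_j}=DN_j$ commute by (2), so $D$ annihilates $\partial_{t_i}N_j-\partial_{t_j}N_i+[N_i,N_j]$. This expression is therefore zero, and the evolutions of $\rho$ and of $u$ commute.

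Assume that $\Hop=\sum_{j=1}^mc_j\Hop_j$, with $c_m\ne0$, induces the zero evolution on the invariants of $G/H$, and hence on those of $G/P$. Using a moving frame we get $D\nabla\Hop=DX$ for a local $X\in\p$. Thus $\nabla\Hop\in\p$, while $D\nabla\Hop\in\n$. By (S3), $\partial_E\Hop=0$. But (\ref{shift}) shows that $\partial_E^m\Hop$ is a non-zero multiple of $\Hop_0$, since $N\ge2$. This contradiction proves linear independence.

In particular, $\Hop_1$ is a Casimir of the second bracket but not of the first, and $\Hop_2$ is not a Casimir of the second. So the brackets are not proportional.

Finally, let $S_j=\sum_{i\le j}\lambda^{j-i}N_i$. By (\ref{lenard}), $K_{t_j}=(D+\lambda\Pi)S_j$. Applying $1+\lambda T$ and using (\ref{factor}), we obtain the zero curvature equation
\[
(K+\lambda E)_{t_j}=(D+\lambda\ad E)(1-\lambda T^\ast)S_j .\qedhere
\]
\end{proof}

\section{Natural frames for curves in flat parabolic manifolds}
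The two level sets in \cite{ME} consist of the curves that lie in a copy of $\RP^1\times\RP^1$ or of $\CP^1$ inside $\Gr_2(\R^4)$. In each case a one-parameter group fixes that surface pointwise, and the natural Maurer--Cartan matrix has no component in its direction. This is the description that we generalize. From now on $P$ is any proper parabolic subgroup of a real semisimple group.

\begin{definition}
A {\it projective core} of $G/P$ is an orbit $F=S\cdot o$ which is a product of real or complex projective spaces, where $\s\subset\g$ is the sum of their special linear algebras, and such that:
\begin{enumerate}
\item the nilradical $\n_S$ of $\p_S=\p\cap\s$ lies in $\n$;
\item the algebra $\m\subset\g$ of vector fields vanishing on $F$ is reductive in $\g$.
\end{enumerate}
\end{definition}

By (1), the orthogonal projection onto $\s$ takes $\p$ into $\p_S$. By (2), the ideal $\m\cap\n$ of $\m$ is zero. Since $\s$ normalizes $\m$, we get $[\n_S,\m]=0$, and hence $[\s,\m]=0$. Thus there is an orthogonal splitting
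\[
\g=\s\oplus\m\oplus\mathfrak w .
\]
We write $M$ for the connected group with Lie algebra $\m$.

For example, let $A=\R^a\times\C^b$ with $a+2b=p$. The projective line over $A$ is a core $(\RP^1)^a\times(\CP^1)^b$ of $\Gr_p(A^2)$, and $\m$ is the traceless part of $A$. For $p=2$ these are the two surfaces above.

Recall that Kostant's cascade (\cite{Ko}) of a root system consists of its highest root, the highest roots of the components of the orthogonal subsystem, and so on. These roots are strongly orthogonal, and the product of their reflections is the longest element $w_0$ of the Weyl group.

\begin{proposition}\label{core}
Every flat parabolic manifold has a projective core. Assume $\g$ is simple, and let $r$ be the number of roots in the cascade of its restricted root system that belong to $\n$. Then there is a core of the form $(\RP^1)^{r-1}\times\RP^k$, with $k=1$ if $P$ is conjugate to its opposite.
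\end{proposition}
\begin{proof}
Taking products, we may assume that $\g$ is simple. Fix a Cartan involution and a maximal split abelian subalgebra $\tf$ in its $-1$ eigenspace. Let $\p$ be the non-negative part of $\g$ for a dominant $\xi\in\tf$, and call $\delta(\xi)$ the value of a weight $\delta$. We will generate $\s$ by root subalgebras $\sla_2(\R)$ that are stable under the involution, in such a way that its Weyl group $W_S$ satisfies
\begin{equation}\label{star}
\text{every root of positive value has a $W_S$-conjugate of negative value.}
\end{equation}
This is enough. Condition (1) holds because $\xi$ normalizes $\s$. The space $\m\subset\p$ is stable under $\tf$ and $S$, so (\ref{star}) gives $\m\cap\n=0$. As above, $\m$ then commutes with $\s$, and so it is the centralizer of $\s+\R\xi$. It is stable under the Cartan involution, and hence reductive in $\g$.

If $P$ is conjugate to its opposite, choose $\xi$ with $w_0\xi=-\xi$, and use the $r$ cascade roots of positive value. The product of their reflections takes $\xi$ to $-\xi$, which gives (\ref{star}). Otherwise the root system is $A_{n-1}$, $D_n$ with $n$ odd, or $E_6$. We then work inside the split subalgebra generated by one stable $\sla_2(\R)$ for each simple root.

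{\it Type $A_{n-1}$}. Write $\xi=(\xi_1\ge\dots\ge\xi_n)$. Then $\xi_i>\xi_{n+1-i}$ exactly for $i\le r$. Form the blocks $\{i,n+1-i\}$ for $i\le r$. The remaining indices share one value. If it is $\xi_r$ or $\xi_{n+1-r}$ we add them to the last block, and otherwise we leave them as singletons. Let $\s$ be the sum of the special linear algebras of the blocks. Its orbit has the required form. For any blocks $I,J$ that are not both singletons we have $\min_I\xi_i<\max_J\xi_j$, and this gives (\ref{star}).

{\it Type $D_n$}. We may assume that $\xi_1\ge\dots\ge\xi_{n-1}=\xi_n>0$. Use those roots $\epsilon_{2i-1}\pm\epsilon_{2i}$, $2i\le n-3$, that have positive value, and apply the previous recipe to the last three coordinates, where $D_3=A_3$. It remains to check (\ref{star}) for the roots $\pm\epsilon_a\pm\epsilon_b$ with $a\in\{2i-1,2i\}$ and $b>2i$. The two summands can be conjugated independently. The first has a conjugate of value at most $-\xi_{2i}$. The second has one of value less than $\xi_{2i}$. For $b<n$ this is because $\epsilon_b$ occurs in a root $\epsilon_{2j-1}+\epsilon_{2j}$ of $\s$. For $b=n$ it is clear unless $\xi_{n-2}=\xi_n$, and in that case $\s$ contains the whole of $D_3$.

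{\it Type $E_6$}. Use $\theta$, and apply the first recipe to $\theta^\perp=A_5$. Not all the blocks are singletons, since $P\ne P_2$. The remaining roots are $\pm\frac12\theta+\mu$, where the weight $\mu$ of $\wedge^3\R^6$ is given by a triple of indices and has value at most $\frac12\theta(\xi)$. Thus (\ref{star}) can fail only if all the $W_S$-conjugates of some $\mu$ have the largest value among these weights. Its triple is then a union of blocks. Blocks other than singletons have even size, so the triple consists of three singletons, or of a pair and a singleton. In the first case we raise its value by exchanging a singleton for the index $1$. In the second we raise it by exchanging the member of the pair with smaller value for another singleton, which exists because their number is even. Both contradict maximality.
\end{proof}

For instance, the core is $(\RP^1)^{p-1}\times\RP^{n-2p+1}$ in $\Gr_p(\R^n)$ with $2p\le n$. It is $(\RP^1)^{m-1}\times\RP^3$ for the pure spinors of $\mathrm O(2m+1,2m+1)$, and $(\RP^1)^8$ for the full flag manifold of split $E_8$.

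A generic curve in a projective space has Wilczynski's moving frame, whose Maurer--Cartan matrix is the companion matrix of a scalar differential operator with no subleading term. For a curve in $F$, let $\mathbf k$ be the list of the coefficients of these operators, and let $K_F(\mathbf k)\in\s$ be the sum of their companion matrices.

\begin{theorem}\label{natural}
Let $F$ be a projective core. Every curve $u$ in $G/P$ whose jet is close to that of a generic curve in $F$ has a frame, which we call natural, with Maurer--Cartan matrix
\[
K_N=K_F(\mathbf k)+\kappa,\qquad\kappa(x)\in\mathfrak w .
\]
The construction determines it up to a constant element of $M$, and the entries of $\mathbf k$ are local differential invariants of $u$. Curves in $F$ have $\kappa=0$, and $\mathbf k$ are then their projective invariants. Conversely, a curve with $\kappa=0$ lies in a translate of $F$.

If $\dim F\ge2$, then $\mathbf k$ transforms under reparametrization of $u$ as the projective invariants of a curve in $F$ do. In particular, each factor $\RP^1$ gives an invariant of Schwarzian type.
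\end{theorem}
\begin{proof}
Let $J$ be the manifold of $s$-jets at $o$ of unparametrized curves in $G/P$, and let $J_F$ be the submanifold of jets of curves in $F$. If $\dim F=1$ we use parametrized curves instead. Take $s$ large and $j\in J_F$ generic. Then $P_S$ acts locally freely at $j$ (\cite{AO}).

Assume that $X\in\p$ is tangent to $J_F$ at $j$. Then the component of the vector field $X$ normal to $F$ vanishes to order $s$ along $j$. These normal components form a finite-dimensional space of analytic sections, and a generic jet of high order distinguishes its elements. So $X$ is tangent to $F$. Every holomorphic vector field on a product of projective spaces is projective, and applying this to the complexification of $F$ we get $X\in\p_S+\m$. In particular, the isotropy algebra of $j$ is $\m$.

Let $\Sigma_F\subset J_F$ be a local cross-section through $j$ to the orbits of $P_S$. We have just shown that its tangent space meets $\p\cdot j$ trivially. The reductive group $M$ fixes $\Sigma_F$ pointwise, and its action near $j$ can be linearized (\cite{Lu}). After changing coordinates on the fixed subspace, $\Sigma_F$ is linear too. By complete reducibility it lies in an $M$-stable local submanifold $\Sigma$ complementary to the orbit $P\cdot j$.

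A nearby curve $u$ now has a lift $\rho$ such that $\rho(x)^{-1}$ takes the jet of $u$ at $x$ into $\Sigma$. Locally this lift is unique up to an $M$-valued gauge, and for curves in $F$ it can be taken in $S$. Split
\[
K=K_\s+K_\m+K_{\mathfrak w}.
\]
Gauges in $M$ do not change $K_\s$, so $K_\s$ is a local differential invariant. Solving $\sigma^{-1}\sigma_x=K_\s$ in $S$ gives a curve $z=\sigma\cdot o$ in $F$, unique up to $S$. We let $\mathbf k$ be its projective invariants. If $\dim F\ge2$, the lift $\rho$ and hence the curve $z$ do not depend on the parametrization, which proves the last assertion.

A local $P_S$-valued gauge takes $K_\s$ to $K_F(\mathbf k)$, and it respects the splitting. The gauge by a solution of $g_xg^{-1}=-K_\m$ in $M$ then removes $K_\m$, and it is unique up to a constant. Finally, if $\kappa=0$ the frame stays in a coset of $S$, and so $u$ stays in a translate of $F$.
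\end{proof}

As in \cite{ME}, the last gauge is non-local and generalizes the Hasimoto transformation. The frame depends on the choice of $\Sigma$, and the components of $\kappa$ need not be independent.

\section{Invariant evolutions in terms of natural frames: systems of KdV equations}
On a projective space, the brackets (\ref{first}) and (\ref{frozen}), evaluated at the companion matrix with $L_0$ a highest root vector, are the two Adler--Gelfand--Dickey structures of the generalized KdV equations (\cite{DS}, \cite{M1}). Let $L_0\in\s$ be the sum of these vectors over the factors of a core $F$. The second bracket in the next theorem is (\ref{frozen}) with this $L_0$, as in \cite{ME}. In general it differs from the one in Theorem \ref{main}.

\begin{theorem}\label{restrict}
Let $F$ be a projective core of $G/P$, let $\Hop$ be a functional of $\mathbf k$, and let $\F$ be any invariant functional. Along the level set $\kappa=0$, the brackets (\ref{first}) and (\ref{frozen}) of $\F$ and $\Hop$ equal the corresponding brackets on $F$ of their restrictions. In particular, they vanish there if $\F$ does.

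Thus both brackets restrict to the level set, where they give the direct sum of the Adler--Gelfand--Dickey pencils of the factors of $F$. The evolution (\ref{flow}) defined by $\Hop$ is local and invariant, it preserves the level set, and it induces there the corresponding Hamiltonian evolution of $\mathbf k$.
\end{theorem}
\begin{proof}
Take $K\in\s$, in the frame defined by $\Sigma$, and vary it by an arbitrary $\g$-valued $Y$. The matrix of the frame defined by $\Sigma$ varies by $Y+DX$ for some $X(x)\in\p$. Since $D$ preserves $\s$ and $\s^\perp$, the invariant $K_\s$ varies by $Y_\s+DX_\s$. Here $X_\s\in\p_S$, so the second term is an infinitesimal gauge on $F$ and does not change $\mathbf k$. Therefore $\nabla\Hop$ lies in $\s$ and equals the variational derivative of $\Hop$ computed on $F$. By covariance the same holds at $K=K_F(\mathbf k)$.

It follows that $D\nabla\Hop$ and $[L_0,\nabla\Hop]$ lie in $\s$. Hence only the projection of $\nabla\F$ onto $\s$ enters the two brackets, and that projection is the variational derivative of the restriction of $\F$. Finally, the evolution $\rho_t=\rho\nabla\Hop$ is tangent to the cosets of $S$, and along them it is the Hamiltonian evolution of curves in $F$.
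\end{proof}

On a factor $\RP^1$ or $\CP^1$ we have $K_F=f+ke$, where $-2k$ is the Schwarzian derivative of that component of $z$. The condition $D\nabla\Hop\in\n_S$ gives
\[
\nabla\Hop=\phi f-\tfrac12\phi_xh+\left(k\phi-\tfrac12\phi_{xx}\right)e,\qquad
D\nabla\Hop=\left(-\tfrac12\phi_{xxx}+(k\phi)_x+k\phi_x\right)e .
\]
The Hamiltonian $\frac12\int\langle kf,ke\rangle\,dx$ has $\phi=k$, and so it induces
\[
k_t=-\tfrac12k_{xxx}+3kk_x .
\]
For real $k$ this is the KdV equation, and for complex $k$ it is the complexly coupled system. Adding these Hamiltonians over the factors we obtain two corollaries.

\begin{corollary}
Let $G$ be simple, let $P$ be conjugate to its opposite, and let $r$ be as in Proposition \ref{core}. There is a local, invariant, Hamiltonian evolution of curves in $G/P$ which preserves $\kappa=0$ and induces there a biHamiltonian system of $r$ decoupled KdV equations. This applies to every $P$ when the restricted root system is not $A_n$ with $n\ge2$, $D_n$ with $n$ odd, or $E_6$.
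\end{corollary}

\begin{corollary}
Whenever $a+2b=p$, there is a local, invariant, Hamiltonian evolution of curves in $\Gr_p(\R^{2p})$ which induces on a level set $a$ decoupled KdV equations together with $b$ complexly coupled systems.
\end{corollary}

\end{document}
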